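\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bu}{\bullet}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\tr}{\vartriangleleft}

\begin{document}

\title{A direct comparison of the McClure--Smith operad with little $n$-cubes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McClure and Smith constructed an operad $\D_n$ which acts on the total spaces
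of suitable cosimplicial spaces, and showed that it is weakly equivalent to the
little $n$-cubes operad $\C_n$. We give an elementary proof of their theorem by
writing down a suboperad of $\D_n\times\C_n$ whose two projections are weak
equivalences.
\end{abstract}

\section{Introduction.}

By the work of Boardman and Vogt \cite{BV} and May \cite{May}, $n$-fold loop
spaces can be recognized by means of the little $n$-cubes operad $\C_n$, or of
any operad weakly equivalent to it. McClure and Smith \cite{MS} found such an
operad, $\D_n$, which is adapted to cosimplicial spaces. Their main theorem
\cite[Theorem 9.1]{MS}, restated below as Theorem \ref{main}, says that $\D_n$
is weakly equivalent to $\C_n$ and that it acts on $\Tot(X^\bu)$ whenever
$X^\bu$ is what they call a $\Xi^n$-algebra. The action is formal; the
difficulty lies in the comparison with $\C_n$.

We make this comparison directly. A point of $\D_n(k)$ determines a coloring
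of an interval with $k$ colors. Call it compatible with a configuration of $k$
little cubes if the members of every pair of colors can be named $a$ and $b$ so
that, for some $l$,
\begin{itemize}
\item cube $a$ lies below cube $b$ in the $l$-th direction, and
\item the coloring does not contain the pattern $baba\cdots$ of length $l+1$.
\end{itemize}
The compatible pairs form a suboperad $\E_n$ of $\D_n\times\C_n$, and we show,
using two explicit contractions, that the projections
\[
\D_n\longleftarrow\E_n\longrightarrow\C_n
\]
are weak equivalences.

All the earlier proofs for general $n$ that we know of go through Berger's
complete graph operad \cite{Berger} or its extension by Brun, Fiedorowicz and
Vogt \cite{BFV}. In \cite{MS}, $\D_n$ is resolved by a homotopy colimit over
complete graphs, and the theorem that the complete graph operad is equivalent to
$\C_n$ is quoted. Batanin and Berger \cite{BB} carry this method over to
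monoidal model categories, and Shoikhet \cite{Sh} gives another argument for the
contractibility of the pieces. Beuckelmann and Moerdijk \cite{BM} give a
streamlined account of the whole route. They point out that the quoted theorem
needs a further argument, comparing the two versions of the complete graph
operad, and they supply one; Schlichtkrull \cite{Sch} gives another. The present
proof uses neither version, and it needs no homotopy colimits, cofibrant
diagrams or model categories. Its outside inputs are two textbook facts, stated
in Section \ref{secrel}.

What is new is the operad $\E_n$ and the resulting way of assembling the proof.
Several ingredients are not. Proposition \ref{split} is
\cite[Proposition 13.4]{MS}; we reprove it in terms of partitions of an
interval, which Salvatore \cite{Sal} used for $n=2$. The two conditions
displayed above are those used in \cite{Berger} and \cite{MS} to define cells,
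and the two contractions in Lemma \ref{contract} are adapted from
\cite{Berger} (see also \cite{BFSV}) and from \cite[Lemma 14.8]{MS}
respectively. That these two kinds of cells occur as the slices of a single
relation reflects the self-duality of the complete graph posets, which is
described in \cite[Section 2]{Sch}. Comparing operads through their product is
May's device in the $E_\infty$ case \cite{May}. Beuckelmann and Moerdijk use a
suboperad of a product to rectify lax maps of operads in posets, and they also
pass, as we will, from cubes to their centers. Finally, Lemma \ref{relation} is
a variant of Dowker's theorem on relations \cite{Dowker} (compare \cite{BS}),
and its second half is an easy selection theorem in the spirit of \cite{Michael}.

\begin{remark}
The following conventions are in force.

(a) Spaces are compactly generated and weak Hausdorff. Operads have symmetric
group actions, a unit and a $0$-th space. We fix $n\geq1$ and write $\bar k$ for
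$\{1,\ldots,k\}$.

(b) $\Delta_+$ is the category of finite, possibly empty, totally ordered sets
and weakly increasing (``ordered'') maps. An augmented cosimplicial space
$X^\bu$ is a functor $S\mapsto X^S$ from $\Delta_+$ to spaces.

(c) $\Delta^S$ is the space of families $(v_s)_{s\in S}$ of nonnegative numbers
with sum $1$; an ordered map acts by summing over its fibers. $\Tot(X^\bu)$ is
the space of natural maps $\Delta^\bu\to X^\bu$.
\end{remark}

The paper is arranged as follows. Section \ref{secdef} recalls the construction
of $\D_n$, states the theorem and proves its formal part. Section \ref{seccol}
identifies the spaces $\D_n(k)$, and Section \ref{secE} defines $\E_n$. Section
\ref{secrel} contains a general lemma about relations, which is applied in
Section \ref{secproof} to finish the proof.

\section{The operad $\D_n$ and its action on Tot.}
\label{secdef}

The material in this section is taken from \cite[Sections 4, 6, 8 and 9]{MS}.

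\begin{definition}
A \emph{word} is a function $f:T\to\bar k$ with $T\in\Delta_+$. A
\emph{subword} is the restriction of $f$ to an arbitrary subset of $T$. A word
is \emph{alternating} if it has the form $abab\cdots$ with $a\neq b$. A word has
\emph{complexity $\leq n$} if it has no alternating subword of length $n+2$.
\end{definition}

\begin{definition}
Let $X_1^\bu,\ldots,X_k^\bu$ be augmented cosimplicial spaces and let
$S\in\Delta_+$. Take a copy of $\prod_i X_i^{f^{-1}(i)}$ for each diagram
\[
\bar k\xleftarrow{\ f\ }T\xrightarrow{\ h\ }S
\]
in which $f$ is a word of complexity $\leq n$ and $h$ is ordered. The space
$\Xi^n_k(X_1^\bu,\ldots,X_k^\bu)^S$ is the quotient of the disjoint union of
these copies by the relations
\begin{equation}
\label{rel}
[fq,hq,x]=[f,h,q_*x]\qquad\text{for all ordered maps }q:T'\to T.
\end{equation}
An ordered map $S\to S'$ acts by composition with $h$.
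\end{definition}

This is the colimit formula for the Kan extension in \cite[Definition 8.4]{MS}.
Note that $\Xi^n_0$ is a point in each degree, and that $[f,h,x]\mapsto h_*x$
identifies $\Xi^n_1$ with the identity functor. Renaming the letters by a
permutation $\sigma\in\Sigma_k$ gives a natural isomorphism $\sigma_*$ which
permutes the variables of $\Xi^n_k$.

To substitute words into a word $f:T\to\bar k$, suppose given, for each
$i\in\bar k$, a word $f_i:T_i\to\bar\jmath_i$ and an ordered map
$h_i:T_i\to f^{-1}(i)$. Put $j=\sum j_i$ and regard $\bar\jmath$ as the union of
consecutive \emph{blocks} $\bar\jmath_1,\ldots,\bar\jmath_k$. Let
$U=\coprod T_i$. The $f_i$ and the $h_i$ assemble to maps
\[
F:U\to\bar\jmath\qquad\text{and}\qquad g:U\to T.
\]
Order $U$ first by the value of $g$, and then within each fiber of $g$ by the
order of the $T_i$ which contains it. This makes $F$ a word.

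\begin{lemma}
\label{subst}
Suppose that $F$ has an alternating subword $abab\cdots$ of length $r$. If $a$
and $b$ both lie in the $i$-th block, it is a subword of $f_i$. If they lie in
blocks $i\neq i'$ respectively, then $f$ has a subword $i\,i'\,i\,i'\cdots$ of
length $r$.
\end{lemma}

\begin{proof}
The first statement holds because $T_i\subset U$ is ordered. In the second case
the ordered map $g$ takes successive positions of the subword alternately into
the disjoint sets $f^{-1}(i)$ and $f^{-1}(i')$, so it is strictly increasing on
these positions.
\end{proof}

In particular $F$ has complexity $\leq n$ if $f$ and the $f_i$ do, so we may
define
\[
\Gamma:\Xi^n_k(\Xi^n_{j_1},\ldots,\Xi^n_{j_k})\to\Xi^n_j,\qquad
\bigl[f,h,([f_i,h_i,x_i])_i\bigr]\mapsto\bigl[F,hg,(x_i)_i\bigr].
\]
This respects \eqref{rel}: a change of the outer representative does not alter
the ordered set $U$, and a change of an inner one induces an ordered map between
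the two sets $U$. The maps $\Gamma$ are visibly natural, unital and compatible
with renaming. They are also associative, since both ways of performing a double
substitution order the innermost positions first by their images in $T$, then by
their images in $T_i$, and then by their own order.

\begin{definition}
(a) $\D_n$ is the operad with
$\D_n(k)=\Tot(\Xi^n_k(\Delta^\bu,\ldots,\Delta^\bu))$, with $\Sigma_k$ acting
through the $\sigma_*$, and with composition
\[
\gamma(d;d_1,\ldots,d_k)=\Gamma\circ\Xi^n_k(d_1,\ldots,d_k)\circ d.
\]

(b) A \emph{$\Xi^n$-algebra} is an augmented cosimplicial space $X^\bu$ with
maps $\Theta_k:\Xi^n_k(X^\bu,\ldots,X^\bu)\to X^\bu$, $k\geq0$, such that
$\Theta_1=\id$, $\Theta_k\circ\sigma_*=\Theta_k$ and
$\Theta_j\circ\Gamma=\Theta_k\circ\Xi^n_k(\Theta_{j_1},\ldots,\Theta_{j_k})$.
\end{definition}

\begin{theorem}[McClure--Smith]
\label{main}
{\rm (a)} The operads $\D_n$ and $\C_n$ are connected by a chain of operad maps
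which are weak equivalences in every arity.

{\rm (b)} For every $\Xi^n$-algebra $X^\bu$, the space $\Tot(X^\bu)$ is an
algebra over $\D_n$.
\end{theorem}

The remaining sections prove part (a).

\begin{proof}[Proof of part {\rm (b)}]
For $d\in\D_n(k)$ and $x\in\Tot(X^\bu)^k$ put
\[
d\cdot x=\Theta_k\circ\Xi^n_k(x)\circ d\ \in\ \Tot(X^\bu).
\]
This is continuous, and it is unital and equivariant by the first two conditions
on $\Theta$. If $x\in\Tot(X^\bu)^j$ has blocks $x^1,\ldots,x^k$, the naturality
of $\Gamma$ and the third condition give
\begin{align*}
\gamma(d;d_1,\ldots,d_k)\cdot x
&=\Theta_j\circ\Gamma\circ
\Xi^n_k\bigl(\Xi^n_{j_1}(x^1)\circ d_1,\ldots,\Xi^n_{j_k}(x^k)\circ d_k\bigr)
\circ d\\
&=d\cdot(d_1\cdot x^1,\ldots,d_k\cdot x^k).\qedhere
\end{align*}
\end{proof}

\begin{remark}
The same computation applies to cosimplicial spectra (orthogonal spectra, say),
with smash products in the definition of $\Xi^n_k$. The role of $\Xi^n_k(x)$ is
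played by the map
$\Xi^n_k(\Delta^\bu,\ldots,\Delta^\bu)_+\wedge\Tot(X^\bu)^{\wedge k}\to
\Xi^n_k(X^\bu,\ldots,X^\bu)$ induced by evaluation.
\end{remark}

\section{A description of $\D_n(k)$ by colorings of an interval.}
\label{seccol}

The space $\D_n(0)$ is a point, so let $k\geq1$. For a word $f:T\to\bar k$, a
point of the polytope
\[
P_f=\prod_{i=1}^k\Delta^{f^{-1}(i)}
\]
assigns a length $u_t\geq0$ to each $t\in T$, in such a way that each letter has
total length $1$. The relations \eqref{rel} allow us to discard positions of
length zero and to merge adjacent positions with the same labels. This suggests
laying the positions end to end.

\begin{definition}
A \emph{coloring} is a function $z:[0,k)\to\bar k$ such that each $z^{-1}(i)$ is
a finite union of intervals $[s,t)$ and has measure $1$. The distance between
two colorings is the measure of the set on which they differ. The
\emph{subwords} of $z$ are its restrictions to finite sets. Let $Z_k$ be the
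metric space of colorings with no alternating subword of length $n+2$.
\end{definition}

Given $u\in P_f$, cut $[0,k)$ into consecutive half-open intervals $J_t$ of
lengths $u_t$, and let $\chi_f(u)$ be the coloring with value $f(t)$ on $J_t$.
The map $\chi_f$ is continuous. Every alternating subword of $\chi_f(u)$ is a
subword of $f$, and if all the $u_t$ are positive then $f$ is a subword of
$\chi_f(u)$.

Call a word \emph{reduced} if it is onto and its adjacent letters are distinct.

\begin{lemma}
\label{cells}
$Z_k$ is a finite CW complex whose characteristic maps are the $\chi_f$, for $f$
a reduced word of complexity $\leq n$.
\end{lemma}

\begin{proof}
In such a word any two given letters stand next to each other at most $n$ times,
so the length is at most $1+n\binom k2$ and there are finitely many such words.
Each point of $Z_k$ is $\chi_f(u)$ for exactly one of these words $f$ and one
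interior point $u$ of $P_f$: read off the colors and lengths of its maximal
intervals of constancy. The boundary of $P_f$ is carried into the cells of
shorter words, which have smaller dimension. As the $P_f$ are compact and $Z_k$
is Hausdorff, $\coprod P_f\to Z_k$ is a quotient map.
\end{proof}

\begin{remark}
The map $\chi_f$ need not be injective on the boundary, contrary to the last
clause of \cite[Corollary 13.2]{MS}: for $f=1212$ it collapses the edge on which
the third length is zero. Injectivity will not be needed.
\end{remark}

\begin{proposition}
\label{split}
The formula $[f,h,u]\mapsto(h_*(u/k),\chi_f(u))$ defines an isomorphism of
augmented cosimplicial spaces
\[
\Xi^n_k(\Delta^\bu,\ldots,\Delta^\bu)\cong\Delta^\bu\times Z_k.
\]
\end{proposition}

\begin{proof}
The formula respects \eqref{rel}, and it is continuous and natural in $S$. Let
$(v,z)\in\Delta^S\times Z_k$, and let $y:[0,k)\to S$ be the weakly increasing
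function which takes the value $s$ on a half-open interval of length $kv_s$.
Then $[f,h,u]$ maps to $(v,z)$ exactly when $z=f(t)$ and $y=h(t)$ on every
$J_t$.

Let $T^0$ be the ordered set of maximal intervals on which $z$ and $y$ are both
constant. Recording the values of $z$ and $y$ and the lengths gives a preimage
$[f^0,h^0,u^0]$ of $(v,z)$. Let $[f,h,u]$ be any preimage, and put
$T^+=\{t\in T: u_t>0\}$. There are ordered maps
\[
T\hookleftarrow T^+\to T^0,
\]
the second taking $t$ to the interval which contains $J_t$. Applying \eqref{rel}
to each of them gives $[f,h,u]=[f^0,h^0,u^0]$. Thus our map is bijective.

Since $T^0$ has at most $n\binom k2+|S|$ elements, the source in degree $S$ is
covered by the images of finitely many polytopes. It is therefore compact, and
the map is a homeomorphism.
\end{proof}

\begin{corollary}
\label{product}
$\D_n(k)\cong\Tot(\Delta^\bu)\times Z_k$, and $\Tot(\Delta^\bu)$ is
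contractible. The second coordinate $z(d)$ of $d\in\D_n(k)$ is equal to
$\chi_f(u)$ for every point $[f,h,u]$ in the image of $d$.
\end{corollary}

\begin{proof}
Naturality with respect to $S\to\{0\}$ forces a map from $\Delta^\bu$ to the
constant functor $Z_k$ to have a single value. The space $\Tot(\Delta^\bu)$
contains the identity and is convex.
\end{proof}

\section{A suboperad of $\D_n\times\C_n$.}
\label{secE}

A point of $\C_n(k)$ is a $k$-tuple of little cubes (products of $n$
nondegenerate closed subintervals of $[0,1]$) with disjoint interiors.
Composition rescales the $i$-th configuration into the $i$-th cube by a map
which is increasing and affine in each coordinate. We will also use the space
$\Conf_k$ of $k$-tuples of distinct points of $(0,1)^n$.

\begin{definition}
Let $a$ and $b$ be distinct elements of $\bar k$.

(a) For a coloring $z$ and $l\geq1$, we say that \emph{$a\tr_l b$ in $z$} if $z$
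has no subword $baba\cdots$ of length $l+1$.

(b) For $c$ in $\C_n(k)$ or $\Conf_k$ and $1\leq l\leq n$, we say that
\emph{$a\tr_l b$ in $c$} if every point of $c_a$ has strictly smaller $l$-th
coordinate than every point of $c_b$.

(c) A \emph{witness} for the pair $\{a,b\}$ is a relation $a\tr_l b$ or
$b\tr_l a$ which holds both in $z$ and in $c$. We call $z$ and $c$
\emph{compatible} if every pair has a witness.
\end{definition}

For example, when $n=k=2$ the space $Z_2$ is a circle with vertices $12$, $21$
and edges $121$, $212$. An interior point of the edge $121$ is compatible with
$c$ when $c_1$ is below $c_2$. The vertex $12$ is compatible with $c$ when $c_1$
is below, to the left of, or above $c_2$.

An alternating word of length at least $l+2$ contains both alternating words of
length $l+1$ in the same letters. Hence, in any coloring,
\begin{equation}
\label{up}
a\tr_l b\quad\text{implies}\quad a\tr_m b\ \text{ and }\ b\tr_m a
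\quad\text{for all }m>l.
\end{equation}

\begin{definition}
For $k\geq1$ let
\[
\E_n(k)=\{(d,c)\in\D_n(k)\times\C_n(k): z(d)\text{ and }c
\text{ are compatible}\},
\]
and let $\E_n(0)$ be the point $\D_n(0)\times\C_n(0)$.
\end{definition}

\begin{proposition}
\label{suboperad}
$\E_n$ is a suboperad of $\D_n\times\C_n$.
\end{proposition}

\begin{proof}
Compatibility is vacuous when $k=1$ and is invariant under $\Sigma_k$. Say that
a relation holds in $d\in\D_n(k)$ if it holds in $z(d)$. We claim that, in each
of the operads $\D_n$ and $\C_n$, a composite $\gamma(p;p_1,\ldots,p_k)$
satisfies $a\tr_l b$ provided that either
\begin{enumerate}
\item[(i)] $a$ and $b$ lie in the $i$-th block and $a\tr_l b$ in $p_i$, or
\item[(ii)] $a$ and $b$ lie in blocks $i\neq i'$ and $i\tr_l i'$ in $p$.
\end{enumerate}
It follows that every pair in a composite of points of $\E_n$ inherits a
witness.

For $\C_n$, (i) holds because rescaling is increasing in each coordinate, and
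(ii) because the cubes of the $i$-th block lie inside the $i$-th cube of $p$.

For $\D_n$, write the value of $p$ on the point $\Delta^{\{0\}}$ as
$[f,h,(u^1,\ldots,u^k)]$, and write $p_i(u^i)=[f_i,h_i,v^i]$, choosing
representatives in which all lengths are positive. By Corollary \ref{product},
$f$ is a subword of $z(p)$, and $f_i$ is a subword of $z(p_i)$ whenever $j_i>0$.
The coloring of the composite is $\chi_F(v^1,\ldots,v^k)$, and its alternating
subwords are subwords of $F$. So (i) and (ii) are the two statements of Lemma
\ref{subst}.
\end{proof}

\section{A criterion for the projections of a relation to be weak equivalences.}
\label{secrel}

We need two standard facts.
\begin{enumerate}
\item[(A)] If $B$ is the union of open sets $U$ and $V$, a map $E\to B$ which is
a weak equivalence over each of $U$, $V$ and $U\cap V$ is a weak equivalence
\cite[Corollary 4K.2]{Hatcher}.
\item[(B)] A map from a closed subset of a metric space to a contractible finite
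CW complex extends to the whole space. (A finite complex is a neighborhood
retract in some $\mathbb R^N$ \cite[Corollary A.10]{Hatcher}. If contractible it
is a retract of $\mathbb R^N$, and Tietze's theorem applies.)
\end{enumerate}

For a subspace $R\subset Z\times Y$ we write
\[
Z_y=\{z:(z,y)\in R\}\qquad\text{and}\qquad Y_z=\{y:(z,y)\in R\}.
\]
Contractible spaces are understood to be nonempty.

\begin{lemma}
\label{relation}
Let $Z$ be a finite CW complex, $Y$ a metric space, and $R\subset Z\times Y$ a
subspace such that every $Z_y$ is a subcomplex.

{\rm (a)} If every $Y_z$ is contractible, then $R\to Z$ is a weak equivalence.

{\rm (b)} If every $Z_y$ is contractible and every $Y_z$ is open, then $R\to Y$
is a weak equivalence.
\end{lemma}

\begin{proof}
(a) We use induction on the number of cells, the empty complex being trivial.
Let $e$ be an open cell of maximal dimension, let $p$ be its center, and cover
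$Z$ by the open sets $e$ and $Z-p$. Because the $Z_y$ are subcomplexes, $Y_z$ is
the same for all $z\in e$. So over $e$ and over $e-p$ our map is the projection
of a product with a contractible factor.

Let $r_t$ be the radial deformation retraction of $Z-p$ onto $Z-e$. It moves
only points of $e$, and keeps them in the closure of $e$, so it preserves every
subcomplex. Hence $r_t\times\id$ is a deformation retraction of the part of $R$
over $Z-p$ onto the part over $Z-e$. By the inductive hypothesis for $Z-e$, our
map is a weak equivalence over $Z-p$. Now apply (A).

(b) It is enough to show that $R\to Y$ has the right lifting property with
respect to $\partial D\subset D$ for every disk $D$. Thus we are given maps
$y:D\to Y$ and $z:\partial D\to Z$ with
\begin{equation}
\label{select}
z(t)\in Z_{y(t)},
\end{equation}
and we must extend $z$ over $D$ so that \eqref{select} remains true.

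List the finitely many subcomplexes of the form $Z_y$ as $A_1,\ldots,A_N$, in
such a way that the number of cells never decreases. The sets
\[
K_q=\{t\in D: Z_{y(t)}\subset A_q\}=D-\bigcup_{w\notin A_q}y^{-1}(Y_w)
\]
are closed and cover $D$. Suppose that $z$ has been extended, subject to
\eqref{select}, over $L=\partial D\cup K_1\cup\cdots\cup K_{q-1}$. It maps
$L\cap K_q$ into $A_q$, and by (B) this restriction extends to a map
$K_q\to A_q$. We have now extended $z$ continuously over $L\cup K_q$. A point
$t\in K_q-L$ has $Z_{y(t)}=A_q$, since a proper subcomplex of $A_q$ could only
occur earlier in the list; so \eqref{select} still holds. After $N$ steps $z$ is
defined on $D$.
\end{proof}

\section{Proof of Theorem \ref{main}(a).}
\label{secproof}

By Proposition \ref{suboperad} the projections $\D_n\leftarrow\E_n\to\C_n$ are
operad maps, and we will show that they are weak equivalences. In arity $0$ all
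three spaces are points, so fix $k\geq1$. The argument rests on the following
lemma, which is proved afterwards.

\begin{lemma}
\label{contract}
{\rm (a)} For each $z\in Z_k$, the points of $\C_n(k)$ compatible with $z$ form
a contractible space, and so do the points of $\Conf_k$ compatible with $z$.

{\rm (b)} For each $x\in\Conf_k$, the points of $Z_k$ compatible with $x$ form a
contractible space.
\end{lemma}

Let $R\subset Z_k\times\C_n(k)$ and $R'\subset Z_k\times\Conf_k$ be the spaces
of compatible pairs. Corollary \ref{product} identifies $\E_n(k)$ with
$\Tot(\Delta^\bu)\times R$, so it suffices to show that both projections of $R$
are weak equivalences.

Let $\kappa:\C_n(k)\to\Conf_k$ replace each cube by its center. This preserves
the relations $\tr_l$, and so there is a commutative diagram
\[
\xymatrix{
Z_k\ar@{=}[d] & R\ar[l]\ar[r]\ar[d]^{\id\times\kappa} & \C_n(k)\ar[d]^{\kappa}\\
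Z_k & R'\ar[l]\ar[r] & \Conf_k.
}
\]
It is well known that $\kappa$ is a homotopy equivalence
\cite[Theorem 4.8]{May}. Indeed, let $\rho(x)$ be one third of the least
distance, in the maximum norm, from a point of $x$ to another point of $x$ or to
the boundary of $[0,1]^n$. The cubes of half-width $\rho(x)$ centered at $x$
define a section of $\kappa$, and $\C_n(k)$ deforms onto this section by
changing each half-width $r$ linearly to $\min(r,\rho)$ and then to $\rho$.

Each relation $a\tr_l b$ defines a subcomplex of $Z_k$, because the colorings in
an open cell all have the same alternating subwords and those in its closure
have no others. Thus Lemma \ref{relation} applies to $R$ and $R'$. By part (a)
of Lemmas \ref{relation} and \ref{contract}, both maps to $Z_k$ are weak
equivalences, and therefore so is $R\to R'$. Each relation $a\tr_l b$ defines an
open subset of $\Conf_k$, so by part (b) of the same lemmas $R'\to\Conf_k$ is a
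weak equivalence. The right-hand square now shows that $R\to\C_n(k)$ is a weak
equivalence. This proves Theorem \ref{main}(a), given the lemma.

\begin{proof}[Proof of Lemma \ref{contract}]
(a) Rename the colors so that they first appear in $z$ in the order
$1,\ldots,k$. For $a<b$, let $m+1$ be the greatest length of an alternating
subword of $z$ in $a$ and $b$; thus $m=m(a,b)$ lies between $1$ and $n$. Since
$a$ appears first, the longest such subword beginning with $b$ has length $m$.
So the relations between $a$ and $b$ which hold in $z$ are exactly
\[
a\tr_m b,\qquad\text{and}\qquad a\tr_l b,\ \ b\tr_l a\quad\text{for }l>m.
\]

Choose a configuration $c^0$ of cubes (or points) spaced out along the diagonal,
so that $a\tr_l b$ in $c^0$ for all $a<b$ and all $l$. It is compatible with
$z$. We move an arbitrary compatible $c$ to $c^0$ in $n$ stages. At stage
$l=1,\ldots,n$ we move the $l$-th coordinates (for cubes, the endpoints of the
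$l$-th intervals) linearly to those of $c^0$, leaving the others fixed.

Each pair $a<b$ has a witness throughout stage $l$. If $m<l$, the relation
$a\tr_m b$ has held since the end of stage $m$. If $m\geq l$, take a witness for
the original $c$. Its index is at least $m$, so the earlier stages have not
affected it. If its index exceeds $l$, stage $l$ does not affect it either.
Otherwise $m=l$ and the witness is $a\tr_l b$; this is a linear inequality which
holds at both ends of the stage, and hence during it.

A pair which has a witness is disjoint. So the homotopy stays in $\C_n(k)$ (or
$\Conf_k$), and it contracts the space of configurations compatible with $z$.

(b) For $a\neq b$, now let $m(a,b)$ be the last coordinate in which $x_a$ and
$x_b$ differ. Comparing points by this coordinate is a total order, namely the
lexicographic order read from the right. So after renaming we have
$a\tr_{m(a,b)}b$ in $x$ for all $a<b$. Every other relation between $a$ and $b$
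which holds in $x$ has a smaller index. By \eqref{up}, a coloring $z$ is
therefore compatible with $x$ if and only if
\begin{equation}
\label{forbid}
\text{for all $a<b$, $z$ has no subword $baba\cdots$ of length $m(a,b)+1$.}
\end{equation}
Again by \eqref{up}, every coloring which satisfies \eqref{forbid} lies in
$Z_k$.

For $0\leq i\leq k$ let $W_i$ consist of the colorings which satisfy
\eqref{forbid} and have the value $a$ on $[a-1,a)$ for each $a\leq i$. These are
subcomplexes of $Z_k$. The space we have to contract is $W_0$, and $W_k$ is the
single vertex $12\cdots k$.

Given $z\in W_{i-1}$ and $0\leq t\leq1$, form a coloring $z_t$ as follows:
multiply the lengths of the intervals of color $i$ by $1-t$, close up the gaps,
and insert a new interval of color $i$ and length $t$ at the point $i-1$. The
new interval has only smaller colors before it and no smaller colors after it.
It therefore cannot take part in a subword forbidden by \eqref{forbid}: as the
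letter $a$ it would need a larger color before it, and if $i=b$ the subword
would need an $a<i$ after its first letter. So $z_t$ satisfies \eqref{forbid}.

If $z=\chi_f(u)$ lies in a closed cell of $W_{i-1}$, then $z_t=\chi_{f'}(u')$,
where $f'$ is $f$ with one letter inserted and $u'$ depends continuously on
$(u,t)$. By Lemma \ref{cells}, $(z,t)\mapsto z_t$ is continuous. It is a
deformation retraction of $W_{i-1}$ onto $W_i$, and so $W_0$ is contractible.
\end{proof}

\begin{remark}
The $E_\infty$ case \cite[Theorem 7.1]{MS}, in which there is no bound on the
complexity, also follows. Write $Z_k^n$ for $Z_k$. Passing to the colimit in
Proposition \ref{split} identifies the $k$-th space of that operad with
$\Tot(\Delta^\bu)\times\colim_n Z^n_k$, on which $\Sigma_k$ acts freely. Choose
$k$ points of $(0,1)^{n+1}$ with distinct last coordinates. Every coloring in
$Z^n_k$ is compatible with them, so $Z^n_k\to Z^{n+1}_k$ is nullhomotopic by
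Lemma \ref{contract}(b), and the colimit is contractible. The action on Tot is
constructed as before.
\end{remark}

\end{document}
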